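\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\title{\bf Convergence of Hankel Dynamic Mode Decomposition\\ without an Invariant Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hankel Dynamic Mode Decomposition (Hankel-DMD) approximates every Koopman eigenvalue present in the observables of an ergodic system, whatever the rest of the spectrum. This removes the finite-dimensional invariant subspace from the convergence theorem of Arbabi and Mezi\'c. For one square-integrable observable and $n$ delays, in the limit of a long trajectory, the eigenvalue error is $o(1/n)$ and the eigenfunction is a norm limit of combinations of at most two dynamic modes. With $m$ samples of an observable in $L^p$, $p>2$, the eigenvalues converge whenever $n\to\infty$ and $n=o(\log m)$. With an explicit threshold on the singular values, eigenvalues and eigenfunctions are recovered from any number of observables for all $m\ge n\to\infty$. Examples show that the rate $o(1/n)$, the number two and the range $n=o(\log m)$ are optimal, and that no general rate exists for two observables.
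\end{abstract}

\section{Introduction}

Koopman's formulation of dynamics \cite{Koopman} replaces a nonlinear map by a linear operator on functions of the state. Its spectral decomposition \cite{Mezic05}, computed by Dynamic Mode Decomposition (DMD) \cite{Rowley,Schmid}, is now a standard tool for extracting oscillations from data. We begin with the few notions that we need.

Throughout, $T$ is an ergodic measure-preserving map of a probability space $(M,\mu)$, and $\h$ is the complex space $L^2(\mu)$ of \emph{observables}. The Koopman operator is the isometry
\[
Uf=f\circ T .
\]
Each eigenvalue $\lambda$ of $U$ is simple, lies on the unit circle, and has an eigenfunction $\phi_\lambda$ with $|\phi_\lambda|=1$. The corresponding term in the Koopman mode decomposition of $f$ is $P_\lambda f=\ip f{\phi_\lambda}\phi_\lambda$. The eigenvalues present in $f$ form the countable set
\[
\Lambda(f)=\{\lambda: P_\lambda f\neq0\}.
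\]

Arbabi and Mezi\'c \cite{AM} applied DMD to Hankel matrices of measurements along one trajectory. They proved that the output converges to Koopman eigenvalues and eigenfunctions if the observables lie in a finite-dimensional invariant subspace. This means that each observable is a finite sum of eigenfunctions. It excludes continuous spectrum, and it excludes a typical observable even on a quasi-periodic torus, where $\Lambda(f)$ is dense in the circle.

In this paper we remove that assumption. For every $f\in\h$, every $\lambda\in\Lambda(f)$ is within $o(1/n)$ of an eigenvalue of Hankel-DMD with $n$ delays, and $P_\lambda f$ is the limit of one or two terms of the computed decomposition of $f$. The difficulty is that the DMD matrices are not normal and $\lambda$ need not be isolated, so a good approximate eigenfunction does not by itself produce a nearby eigenvalue. We also treat trajectories of finite length, truncated singular value decompositions (SVD) and several observables.

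The closest general result is due to Korda and Mezi\'c \cite{KM}. They proved strong operator convergence of Extended DMD, and showed that a weak limit of computed eigenfunctions is a Koopman eigenfunction \emph{provided it is nonzero}. This leaves open whether a given eigenvalue is ever found. Korda, Putinar and Mezi\'c \cite{KPM} related Hankel-DMD to orthogonal polynomials on the unit circle, and Mezi\'c \cite{Mezic22} proved convergence in a pseudospectral sense for pure point spectrum. It is classical that an \emph{isolated} mass point attracts a zero of the orthogonal polynomials \cite{Simon}, and high-order autoregression is known to estimate the frequency of a sinusoid in white noise consistently \cite{MP}. Beyond the invariant case, spectral guarantees have mostly been obtained by changing the algorithm: one uses kernel operators \cite{DG}, the Christoffel--Darboux kernel \cite{KPM}, unitary constraints \cite{mp}, residuals \cite{CT} or filtered projections \cite{CMT}. Our results concern the unmodified algorithms of \cite{AM}. We use the polynomial viewpoint of \cite{KPM} and, in Section~\ref{sec:svd}, a resolvent estimate of Davies and Simon \cite{DS}.

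Section~\ref{sec:review} recalls the algorithms. Section~\ref{sec:main} proves the main result, Proposition~\ref{prop:main}, and extends its eigenvalue estimate to finite trajectories. Section~\ref{sec:svd} treats the truncated SVD and multiple observables. Section~\ref{sec:ex} gives the examples that show optimality, and Section~\ref{sec:sum} concludes.

\section{Review of Hankel-DMD}\label{sec:review}

Given observables $f_1,\dots,f_d$ and a point $x_0$, form the $m\times dn$ matrix
\[
X=[H_1\ \cdots\ H_d],\qquad (H_i)_{t,j}=f_i(T^{t+j}x_0),\quad 0\le t<m,\ \ 0\le j<n,
\]
and let $Y$ be the same matrix with $Tx_0$ in place of $x_0$. The two algorithms studied in \cite{AM} are as follows. (Fixed scaling factors can be absorbed in the $f_i$.)

\begin{algo}[Companion-matrix Hankel-DMD, $d=1$]\label{alg:c}
Apply the pseudo-inverse $X^\dagger$ to the last column of $Y$ to get $(c_0,\dots,c_{n-1})$. The dynamic eigenvalues are the roots of $\tilde\Phi(z)=z^n-\sum_jc_jz^j$. The dynamic modes are the vectors $Xw$, where $w$ is an eigenvector of the companion matrix with last column $(c_j)$.
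\end{algo}

\begin{algo}[SVD-based Hankel-DMD]\label{alg:s}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $X$, continued by zeros. Choose $r$ with $s_r>0$ and let $W\Sigma V^*$ be the SVD of $X$ truncated to rank $r$. The dynamic eigenvalues are the eigenvalues of $\hat A=W^*YV\Sigma^{-1}$. The dynamic modes are the vectors $Ww$, where $w$ is an eigenvector of $\hat A$.
\end{algo}

At a multiple eigenvalue we count generalized eigenvectors as modes too. Put
\[
\K_n=\spn\{U^jf_i:0\le j<n,\ 1\le i\le d\},\qquad A_n=\Pi_nU|_{\K_n},
\]
where $\Pi_n$ is the orthogonal projection onto $\K_n$. By Birkhoff's theorem, for almost every $x_0$ the entries of $X^*X/m$ and $X^*Y/m$ converge to inner products in $\h$ as $m\to\infty$. Hence, if the functions $U^jf_i$ spanning $\K_n$ are independent, $X^\dagger Y$ converges to the matrix of $A_n$ \cite{AM,KKS,KM}. For large $m$, this matrix $X^\dagger Y$ is the companion matrix when $d=1$, and is similar to $\hat A$ when $r=dn$. Also $Xw$ is the sampling of the element of $\K_n$ with coordinates $w$. So in the limit $m\to\infty$, Hankel-DMD returns the eigenvalues and spectral projections of $A_n$. The assumption of \cite{AM} is that $A_n$ is eventually a restriction of $U$.

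\section{Convergence of companion-matrix Hankel-DMD}\label{sec:main}

In this section $d=1$. Fix $\lambda\in\Lambda(f)$ and let $\sigma$ be the spectral measure of $f$ for the isometry $\bar\lambda U$. The map $p\mapsto p(\bar\lambda U)f$ is an isometry from the polynomials in $L^2(\sigma)$ into $\h$. It identifies $\K_n$ with the space $\Pp_n$ of polynomials of degree less than $n$, and $\bar\lambda A_n$ with the compression $A$ of multiplication by $z$ to $\Pp_n$. The averages
\[
q_k(z)=\frac{1+z+\dots+z^{k-1}}k
\]
converge in $L^2(\sigma)$ to the indicator $1_{\{1\}}$, which corresponds to $P_\lambda f$. Thus $a:=\sigma(\{1\})=\|P_\lambda f\|^2>0$, and
\begin{equation}\label{eq:eps}
\eps_k:=\frac{\|q_k-1_{\{1\}}\|}{\sqrt a}
=\frac{\bigl\|\frac1k\sum_{j<k}\bar\lambda^{j}U^jf-P_\lambda f\bigr\|}{\|P_\lambda f\|}\longrightarrow0 .
\end{equation}

Define $K=K_n>0$ and the unit vector $v=v_n\in\Pp_n$ by $p(1)=\sqrt K\ip pv$ for $p\in\Pp_n$. Since $\|p\|^2\ge a|p(1)|^2$ and $\|q_n\|^2=a(1+\eps_n^2)$,
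\begin{equation}\label{eq:K}
(1+\eps_n^2)^{-1}\le aK_n\le1,\qquad\text{and hence}\qquad v_n\to a^{-1/2}1_{\{1\}} .
\end{equation}
The orthogonal complement of $v$ in $\Pp_n$ is $\W_n=(1-z)\Pp_{n-1}$.

Our key observation is that the resolvent of $A$ at $1$ is, up to a relatively small error, a $2\times2$ matrix with a large determinant. The following lemma holds for any finite measure $\sigma$ on the circle with an atom at $1$.

\begin{lemma}\label{lem:key}
Suppose that $n\ge2$ and that the support of $\sigma$ has more than $n$ points. Then $B=(1-A)^{-1}-\frac12$ exists, and there are $\beta\in\mathbb C$, $b\in\W_n$ and a skew-adjoint operator $S$ on $\W_n$ such that
\[
Bv=\beta v+b,\qquad Bp=-\ip pb\,v+Sp\quad(p\in\W_n).
\]
With $L=\|b\|$ and $l=\lfloor n/2\rfloor$:
\newline (a) $L\ge l/(2\eps_l)$.
\newline (b) $\|S\|\le3\eps_kL+k$ for $1\le k\le n$.
\newline (c) If $\|S\|\le sL$ with $0<s\le\frac1{100}$, then $B$ has an eigenvalue $u$ with $|u|\ge(1-6\sqrt s)L$ and eigenvector $v+(u-S)^{-1}b$.
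\newline (d) Each eigenvalue $u$ of $B$ corresponds to an eigenvalue of $A$ within $1/|u|$ of $1$.
\end{lemma}

\begin{proof}
If $Ag=g$ then $\|Ag\|=\|zg\|$, so $(1-z)g=0$ in $L^2(\sigma)$, and $g=0$ by the assumption on the support. Thus $B$ exists. For $p=(1-A)g$ we have $Bp=\frac12(1+A)g$, so
\[
2\operatorname{Re}\ip{Bp}p=\|g\|^2-\|Ag\|^2\ge0,
\]
with equality when $g\in\Pp_{n-1}$, that is, when $p\in\W_n$. The nonnegative operator $B+B^*$ therefore vanishes on $\W_n$, which gives the stated form of $B$. It also gives $\operatorname{Re}u\ge0$ for every eigenvalue $u$. The corresponding eigenvalue of $A$ is $1-(u+\frac12)^{-1}$, so (d) follows. For $p=(1-z)g\in\W_n$ we record that
\begin{equation}\label{eq:g}
g=-\ip pb\,v+(S+\tfrac12)p,\qquad g(1)=-\sqrt K\ip pb .
\end{equation}

(a) Take $g=q_l^2$. Then $p=(1-z^l)q_l/l$ vanishes at $1$, so $\|p\|\le2\eps_l\sqrt a/l$. By \eqref{eq:g} and \eqref{eq:K}, $1\le\sqrt K\|p\|L\le2\eps_lL/l$.

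(b) Write $q_k=K^{-1/2}(v+w)$ with $w\in\W_n$. Then $\|w\|^2=K\|q_k\|^2-1\le\eps_k^2$. Define an operator $N$ on $\W_n$ by
\[
N\bigl((1-z)g\bigr)=g-g(1)q_k .
\]
By \eqref{eq:g}, $N-\frac12=S+\ip{\cdot}b\,w$. The eigenvalues of $N$ do not depend on $\sigma$. Indeed, for each of the $k-1$ roots $\omega$ of $q_k$, the choice $g=q_k/(z-\omega)$ gives an eigenvector with eigenvalue $1/(1-\omega)$. These eigenvectors span $\W_k$. Since $N$ lowers the degree of every polynomial of degree at least $k$, its other $n-k$ eigenvalues are zero. Therefore
\[
\tr\bigl(N-\tfrac12\bigr)^2=\frac{n-k}4-\frac14\sum_{j=1}^{k-1}\cot^2\frac{\pi j}k=\frac{n-k}4-\frac{(k-1)(k-2)}{12}\ge-k^2 .
\]
On the other hand, if $h$ is the Hilbert--Schmidt norm of $S$, this trace equals $-h^2+2\ip{Sw}b+\ip wb^2$. So $h^2\le2h\eps_kL+\eps_k^2L^2+k^2$, and $h\le(1+\sqrt2)\eps_kL+k$. (Comparing real and imaginary parts through the trace of the square is a standard device for Volterra operators \cite{GK}.)

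(c) For $|u|>\|S\|$, the vector $v+(u-S)^{-1}b$ is an eigenvector with eigenvalue $u$ exactly when
\[
(u^2-\beta u+L^2)+\ip{S(u-S)^{-1}b}b=0 .
\]
The quadratic has a root $u_1$ with $|u_1|\ge L$. Take the open discs of radius $2\sqrt sL$ about its roots, and the component of their union that contains $u_1$. On the closure of this component $|u|\ge(1-6\sqrt s)L\ge0.4L$, so the second term is less than $3sL^2$ in modulus. On its boundary the quadratic is at least $4sL^2$ in modulus. Rouch\'e's theorem gives a solution.
\end{proof}

\begin{proposition}[\textbf{Convergence of Hankel-DMD for an arbitrary observable}]\label{prop:main}
Let $f\in\h$ and $\lambda\in\Lambda(f)$. Then, as $n\to\infty$:
\newline (a) $A_n$ has an eigenvalue $\lambda_n$, with a unit eigenfunction $\phi_n$, such that
\[
|\lambda_n-\lambda|\le(4+o(1))\frac{\eps_{\lfloor n/2\rfloor}}n=o\Bigl(\frac1n\Bigr),\qquad
\liminf_{n\to\infty}|\ip{\phi_n}{\phi_\lambda}|^2\ge\frac12 .
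\]
(b) $A_n$ has a spectral (Riesz) projection $E_n$ of rank one or two, belonging to eigenvalues within $o(1/n)$ of $\lambda$, such that
\[
\|E_n\Pi_ng-P_\lambda g\|\to0\qquad\text{for every }g\in\h .
\]
In particular $E_nf\to P_\lambda f$.
\newline (c) Along a subsequence, $E_n$ has rank one and, with suitable phases, $\phi_n\to\phi_\lambda$ in norm.
\end{proposition}

\begin{proof}
If $\sigma$ has finite support, then $A_n$ is eventually the restriction of $U$ to a space containing $\phi_\lambda$, and there is nothing to prove. Otherwise Lemma~\ref{lem:key} applies for all $n\ge2$. By its part (a), $L_n/n\to\infty$. By its part (b), letting $n\to\infty$ and then $k\to\infty$, we have $\|S_n\|\le s_nL_n$ with $0<s_n\to0$.

(a) The eigenvalue in Lemma~\ref{lem:key}(c) has $|u|\ge(1-o(1))L_n$, so $\|(u-S_n)^{-1}b_n\|\le1+o(1)$. Both claims now follow from parts (a) and (d) of the lemma and from \eqref{eq:K}.

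For (b) and (c) we need two further facts. First, $b_n/L_n\to0$ weakly. Indeed $b_n\perp1_{\{1\}}$, and by \eqref{eq:g} the numbers $\ip{(1-z)g}{b_n}$ are bounded for each fixed polynomial $g$. The closed span of these test functions contains every polynomial $p$, because $p-p(1)q_k$ is divisible by $1-z$.

Second, $|\beta_n|/L_n$ is unbounded. To see this, put $g=(1-A)^{-1}v_n$ and $p=(1-z)g\in\W_{n+1}$. Then $p=v_n+p'$ with $p'\in\Pp_{n+1}\ominus\Pp_n$, so $p$ spans $\W_{n+1}\ominus\W_n$. Since $p(1)=0$,
\[
K_n=|p'(1)|^2=(K_{n+1}-K_n)\|p'\|^2,\qquad\text{so}\qquad\|p\|^{-2}=1-K_n/K_{n+1}.
\]
Also $g(1)=\sqrt{K_n}(\beta_n+\frac12)$. By \eqref{eq:g}, the functional $(1-z)g\mapsto g(1)$ has squared norm $K_nL_n^2$ on $\W_n$. Computing its squared norm on $\W_{n+1}=\W_n\oplus\mathbb Cp$ gives
\[
\frac{K_{n+1}L_{n+1}^2}{K_nL_n^2}=1+\frac{|\beta_n+\frac12|^2}{L_n^2}\Bigl(1-\frac{K_n}{K_{n+1}}\Bigr).
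\]
The $K_n$ increase to $1/a$, so $\sum(1-K_n/K_{n+1})<\infty$. If $|\beta_n|/L_n$ were bounded, then $L_n$ would be bounded, which is false.

Now choose $t_n\to\infty$ so slowly that $s_nt_n\to0$, that $L_n/(nt_n)\to\infty$, and that $|\beta_n|\ge t_nL_n$ infinitely often. We drop the index $n$ and use the following consequence of the Neumann series. If $\|(u-B_0)^{-1}\|\le1/R$ on a circle of radius $R$ and $\|B-B_0\|=o(R)$, then the Riesz projections of $B$ and $B_0$ for either side of the circle differ by $o(1)$, and so have equal rank.

If $|\beta|\ge tL$, take $B_0=\beta\ip{\cdot}v\,v$ and the circle $|u-\beta|=|\beta|/2$. Here $\|B-B_0\|\le2L=o(|\beta|)$. The Riesz projection $E_n$ of $B$ for the interior has rank one and is within $o(1)$ of the orthogonal projection onto $v$. Its eigenvalue has $|u|\ge|\beta|/2\ge L$. In this case we use this eigenpair in (a), which proves (c).

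If $|\beta|<tL$, let $B_0$ be $B$ with $S$ replaced by $0$. On $\spn\{v,b/L\}$ it has the matrix
\[
\begin{pmatrix}\beta&-L\\L&0\end{pmatrix},
\]
whose inverse has norm at most $2t/L$, and it vanishes on the orthogonal complement. Take the circle $|u|=L/(4t)$ and note that $\|B-B_0\|\le sL=o(L/t)$. The Riesz projection $E_n$ of $B$ for the exterior has rank two and is within $o(1)$ of the orthogonal projection onto $\spn\{v,b/L\}$.

In both cases $E_n$ is a spectral projection of $A$ for eigenvalues within $4t/L=o(1/n)$ of $1$. Statement (b) follows from \eqref{eq:K} and the weak convergence of $b/L$ to zero.
\end{proof}

Other dynamic eigenvalues may be spurious; for white noise they all equal $0$. The size of the projection of $f$ onto the computed eigenfunctions separates the two kinds. For $\eta>0$, let $\Lambda_n(\eta)$ be the set of eigenvalues of $A_n$ that have a unit eigenfunction $\psi$ with $|\ip f\psi|\ge\eta$.

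\begin{corollary}\label{cor:id}
Every accumulation point $\lambda$ of the sequence of sets $\Lambda_n(\eta)$ is a Koopman eigenvalue with $\|P_\lambda f\|\ge\eta$. Every Koopman eigenvalue with $\|P_\lambda f\|>\sqrt2\,\eta$ is within $o(1/n)$ of $\Lambda_n(\eta)$.
\end{corollary}

\begin{proof}
The first statement is the argument of \cite{KM}. Let $\psi$ be a weak limit of unit eigenfunctions of $A_n$, along a subsequence on which the eigenvalues tend to $\lambda$. Then $U\psi-\lambda\psi$ lies in the closure of $\bigcup_k\K_k$ and is orthogonal to each $\K_k$, so it vanishes. If $|\ip f\psi|\ge\eta$, it follows that $\|P_\lambda f\|\ge\eta$. For the second statement, the same argument shows that all weak limit points of the $\phi_n$ in Proposition~\ref{prop:main}(a) are multiples of $\phi_\lambda$. Hence $\liminf|\ip f{\phi_n}|\ge\|P_\lambda f\|/\sqrt2$.
\end{proof}

\begin{remark}
The characteristic polynomial of $A$ is the $n$th monic orthogonal polynomial of $\sigma$. So, for every measure on the circle with infinite support, each mass point is within $o(1/n)$ of a zero of that polynomial. If $\sigma-a\delta_1$ has a bounded density near $1$, then $\eps_k=O(k^{-1/2})$ and the error is $O(n^{-3/2})$.
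\end{remark}

\begin{remark}
Proposition~\ref{prop:main} and Corollary~\ref{cor:id} depend on the trajectory only through the limits of $X^*X/m$ and $X^*Y/m$. As in \cite{AM}, they therefore apply to a continuous observable of a continuous map when $x_0$ is in the basin of a physical measure $\mu$. The eigenfunctions still converge in $L^2(\mu)$.
\end{remark}

\subsection{Extension to trajectories of finite length}

So far $m\to\infty$ came before $n\to\infty$. Birkhoff averages can converge arbitrarily slowly, so one might expect the admissible growth of $n$ to depend on the system. For the eigenvalues it does not.

\begin{proposition}[\textbf{Joint limit in samples and delays}]\label{prop:log}
Let $f\in L^p(\mu)$ with $2<p<\infty$, and put $\gamma=(p-2)/(6p)$. For almost every $x_0$ and every $\lambda\in\Lambda(f)$, if $n\to\infty$ and $n=o(\log m)$, then Algorithm~\ref{alg:c} has a dynamic eigenvalue $\tilde\lambda$ with
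\[
|\tilde\lambda-\lambda|\le o(1/n)+O(m^{-\gamma/n})\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Use the data $y_t=\bar\lambda^tf(T^tx_0)$, which multiplies the dynamic eigenvalues by $\bar\lambda$. For polynomials $g=\sum g_jz^j$ of degree at most $n$, let $|g|_2$ be the Euclidean norm of the coefficients, and let $G$ be the Hermitian form with
\[
G(g,g)=\frac1m\sum_{t<m}\Bigl|\sum_jg_jy_{t+j}\Bigr|^2 .
\]
The normal equations say that $\tilde\Phi$ is $G$-orthogonal to $\Pp_n$.

Replacing $(y_t)$ by the periodic extension of $y_0,\dots,y_{m-1}$ turns $G$ into the inner product of $L^2(\sigma_m)$, where $\sigma_m$ is a measure on the $m$th roots of unity. Its atom at $1$ is $a_m=|\frac1m\sum_{t<m}y_t|^2$, which tends to $a$ by Birkhoff's theorem for $f\bar\phi_\lambda$. Only $n$ terms of the sum over $t$ have changed, and $y_t=o(t^{1/p})$ by Birkhoff's theorem for $|f|^p$. So, with $\rho=m^{-3\gamma}$ and $m$ large,
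\begin{equation}\label{eq:rho}
|G(g,h)-\ip gh_{\sigma_m}|\le\frac{2n(n+1)}m\max_{t<m+n}|y_t|^2\,|g|_2|h|_2\le\rho\,|g|_2|h|_2 .
\end{equation}

Let $\eps_k(\sigma_m)$ be the quantity \eqref{eq:eps} for $\sigma_m$. For fixed $k$, \eqref{eq:rho} and Birkhoff's theorem give $\eps_k(\sigma_m)^2=\|q_k\|_{\sigma_m}^2/a_m-1\to\eps_k^2$. The sequence $k\eps_k(\sigma_m)$ is subadditive, so $\eps_l(\sigma_m)\le\eps_k(\sigma_m)+(k/l)\eps_1(\sigma_m)$. Hence $\eps_l(\sigma_m)\to0$ for $l=\lfloor n/2\rfloor$.

If the support of $\sigma_m$ has more than $n$ points, let $\Phi$ be its $n$th monic orthogonal polynomial. Lemma~\ref{lem:key}, with a fixed $k$ for which $\eps_k<1/400$, gives a root $z_1$ of $\Phi$ with $|z_1-1|=o(1/n)$. Otherwise let $\Phi$ be a monic polynomial of degree $n$ whose set of roots is that support, so that $\Phi(1)=0$. In both cases $\Phi\perp\Pp_n$ in $L^2(\sigma_m)$, its roots lie in the closed unit disc, and $|\Phi|\le2^n$ on the circle.

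Put $D=\tilde\Phi-\Phi\in\Pp_n$, so that $|D|_2\le2^{n+1}|\tilde\Phi|_2$. By the two orthogonality relations and \eqref{eq:rho},
\begin{equation}\label{eq:D}
a_m|D(1)|^2\le\|D\|_{\sigma_m}^2=\ip{\tilde\Phi}D_{\sigma_m}\le\rho\,|\tilde\Phi|_2|D|_2 .
\end{equation}
We claim that, for $w=1$ or $w=z_1$ and a constant $C$,
\begin{equation}\label{eq:small}
|\tilde\Phi(w)|\le C^n\rho^{1/3}|\tilde\Phi|_2 .
\end{equation}
If $|\Phi(1)|\le\rho^{1/3}$, this holds for $w=1$ by \eqref{eq:D}. If not, the support has more than $n$ points, and we use the Bernstein--Szeg\H o identity \cite[Section 1.7]{Simon}, valid for all polynomials $D$ of degree at most $n$:
\[
\|D\|_{\sigma_m}^2=\|\Phi\|_{\sigma_m}^2\int_0^{2\pi}\Bigl|\frac D\Phi(e^{i\theta})\Bigr|^2\frac{d\theta}{2\pi}.
\]
The right side is at least $a_m\rho^{2/3}4^{-n}|D|_2^2$. With \eqref{eq:D} this gives $|D|_2\le4^n\rho^{1/3}|\tilde\Phi|_2/a_m$. Since $\tilde\Phi(z_1)=D(z_1)$, \eqref{eq:small} holds for $w=z_1$.

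Finally, let $\zeta_j$ be the roots of $\tilde\Phi$, so that $|\tilde\Phi|_2\le\prod_j(1+|\zeta_j|)$. By \eqref{eq:small}, some root satisfies
\[
|w-\zeta_j|\le Cm^{-\gamma/n}(1+|\zeta_j|)\le Cm^{-\gamma/n}(2+|w-\zeta_j|).
\]
As $m^{-\gamma/n}\to0$, the result follows.
\end{proof}

\section{Convergence with truncated SVD and multiple observables}\label{sec:svd}

With several observables, or after truncation, the structure in Lemma~\ref{lem:key} is lost. We use instead the following lemma. Its first term comes from the estimate of Davies and Simon \cite{DS}, whose proof we repeat. The second term shows that truncation errors are amplified only by $\sqrt r$.

\begin{lemma}\label{lem:DS}
Let $A$ be an $r\times r$ matrix and $D$ a matrix with $AA^*+DD^*\le I$. Let $\mathcal M_\delta$ be the spectral subspace of $A$ for the disc $|z-1|<\delta$. If $(1-A)g=g'+Dh$, then
\[
\dist(g,\mathcal M_\delta)\le\frac{2r}\delta\|g'\|+\sqrt{\frac{2r}\delta}\,\|h\| .
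\]
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\mathcal M_\delta^\perp$, so that $QA=QAQ$. The compression $A'$ of $A$ to $\mathcal M_\delta^\perp$ has no eigenvalue in the disc. With $R=(1-A')^{-1}$,
\[
R+R^*-I=R(I-A'A'^*)R^*\ge(RQD)(RQD)^* .
\]
In a Schur basis $R$ is triangular with $|R_{ii}|\le1/\delta$. Taking traces gives $\|RQD\|^2\le2r/\delta$. Positivity of $R+R^*$ gives $|R_{ij}|\le2/\delta$, so $\|R\|\le2r/\delta$. Now use $Qg=RQg'+RQDh$.
\end{proof}

The effect of the end of the trajectory is measured by
\[
\E=\sum_{i=1}^d\ \sum_{t=m-1}^{m+n-1}|f_i(T^tx_0)|^2 .
\]
For almost every $x_0$ and $n\le m$, Birkhoff's theorem gives
\begin{equation}\label{eq:frob}
\E=O(m),\qquad rs_r^2\le\tr X^*X=O(mn).
\end{equation}

\begin{proposition}[\textbf{Convergence of SVD-based Hankel-DMD}]\label{prop:svd}
Let $f_1,\dots,f_d\in\h$. For almost every $x_0$ the following holds for every $\lambda\in\bigcup_i\Lambda(f_i)$. Apply Algorithm~\ref{alg:s} along any sequence $(m,n,r)$ with $m\ge n\to\infty$ and
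\begin{equation}\label{eq:cond}
s_{r+1}^2=o(mn),\qquad r\E=o(s_r^2).
\end{equation}
Then there is a sequence $\delta\to0$ such that:
\newline (a) Eventually some dynamic eigenvalue is within $\delta$ of $\lambda$.
\newline (b) The sampled eigenfunction $(\phi_\lambda(T^tx_0))_{t<m}$, which has norm $\sqrt m$, is within $o(\sqrt m)$ of the span of the dynamic modes whose eigenvalues are within $\delta$ of $\lambda$.

Condition \eqref{eq:cond} always holds if one keeps exactly the singular values with $s_j^2>(mn)^{2/3}\E^{1/3}$.
\end{proposition}

\begin{proof}
For the stated threshold, \eqref{eq:frob} gives $s_{r+1}^2=O(mn^{2/3})$ and $r\E/s_r^2=O(mn\E/s_r^4)=O(n^{-1/3})$. For the rest it suffices to prove (b) for each fixed $\delta>0$, since (b) implies (a).

Normalize $\phi=\phi_\lambda$ by $\phi(x_0)=1$, and replace the data $f_i(T^tx_0)$ by $\bar\lambda^tf_i(T^tx_0)=(f_i\bar\phi)(T^tx_0)$. This multiplies $X$ on both sides by diagonal unitary matrices and replaces $\hat A$ by $\bar\lambda\hat A$. The target eigenvalue becomes $1$, and the sampled eigenfunction becomes $\one=(1,\dots,1)^T$.

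We first construct a trial vector. Let $\alpha_i=\ip{f_i}\phi$, $a=\sum|\alpha_i|^2$ and $u=\sum\bar\alpha_if_i/a$, so that $P_\lambda u=\phi$ and $\eps_k:=\|q_k(\bar\lambda U)u-\phi\|\to0$. Fix $k$. Let $c\in\mathbb C^{dn}$ have as its $i$th block the coefficients of $(\bar\alpha_i/a)\,q_kq_{n-k+1}$, and put $g=Xc$. With $w_t=\bar\lambda^t\bigl(q_k(\bar\lambda U)u-\phi\bigr)(T^tx_0)$,
\[
g_t-1=\frac{w_t+\dots+w_{t+n-k}}{n-k+1},\qquad\bigl((X-Y)c\bigr)_t=\frac{w_t-w_{t+n-k+1}}{n-k+1}.
\]
Since $\frac1m\sum_{t<2m}|w_t|^2\to2\eps_k^2$ and $r\le dn$,
\begin{equation}\label{eq:trial}
\|g-\one\|\le(2\eps_k+o(1))\sqrt m,\qquad r\|(X-Y)c\|\le(3d\eps_k+o(1))\sqrt m .
\end{equation}

Next we bound the part of $g$ lost in the truncation,
\[
h=(I-WW^*)g=X(I-VV^*)c .
\]
By Birkhoff's theorem and $n\le m$, the entries in the $i$th block of $X^*\one/m$ tend to $\bar\alpha_i$ uniformly. All but at most $2k$ of the $n$ coefficients of $q_kq_{n-k+1}$ equal $1/(n-k+1)$, and the others are smaller. Hence $\|c-X^*\one/(amn)\|=o(n^{-1/2})$. Moreover $\|(I-VV^*)X^*\one\|\le s_{r+1}\sqrt m=o(m\sqrt n)$. So $\|(I-VV^*)c\|=o(n^{-1/2})$, and by \eqref{eq:frob}
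\begin{equation}\label{eq:h}
r\|h\|^2\le rs_{r+1}^2\cdot o(1/n)=o(m).
\end{equation}
(The estimate of $X^*\one$ also shows that $s_1^2$ is of order $mn$, so the stated threshold gives $r\ge1$.)

Finally we compare $\hat A$ with a contraction. Let $Z$ be the upward shift on $\mathbb C^m$, $e$ the last coordinate vector and $y^*$ the last row of $Y$, so that $Y=ZX+ey^*$. The last rows of $X$ and $Y$ have norm at most $\sqrt\E$. As $W=XV\Sigma^{-1}$, we get $\|W^*e\|\le\sqrt\E/s_r$. Therefore $A_0=W^*ZW$ satisfies
\[
\|\hat A-A_0\|=\|W^*ey^*V\Sigma^{-1}\|\le\nu:=\E/s_r^2=o(1/r).
\]
Put $D_0=W^*Z(I-WW^*)$. Then $A_0A_0^*+D_0D_0^*\le I$, so $A=\hat A/(1+\nu)$ and $D=D_0/(1+\nu)$ satisfy $AA^*+DD^*\le I$, and $\|A-A_0\|\le2\nu$. We have
\[
(1-A)W^*g=g'+D_0h,\qquad g'=W^*(X-Y)c+W^*ey^*c+(A_0-A)W^*g .
\]
The last two terms of $g'$ have norms at most $\nu s_r\|c\|$ and $2\nu\|g\|$, and both are $O(\nu\sqrt m)=o(\sqrt m/r)$. Lemma~\ref{lem:DS}, \eqref{eq:trial} and \eqref{eq:h} now give
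\[
\limsup\frac{\dist(\one,W\mathcal M_\delta)}{\sqrt m}\le\Bigl(2+\frac{6d}\delta\Bigr)\eps_k .
\]
The left side does not depend on $k$, so it is zero. Since $\nu\to0$, the eigenvalues of $\hat A$ on $\mathcal M_\delta$ are eventually within $2\delta$ of $1$.
\end{proof}

\begin{remark}
For fixed $n$ and $r\le\dim\K_n$, the ratio $s_r^2/m$ has a positive limit and $\E=o(m)$ as $m\to\infty$. The first condition in \eqref{eq:cond} holds whenever $r\to\infty$ or $r$ is the rank of $X$. So if $m\to\infty$ is taken first, Proposition~\ref{prop:svd} applies to every choice of ranks $r\le\dim\K_n$ tending to infinity. It also applies to $r=\dim\K_n$, which is the choice made in \cite{AM}.
\end{remark}

\section{Examples: optimality of the convergence results}\label{sec:ex}

All our examples use the odometer $Tx=x+1$ on the $2$-adic integers $\mathbb Z_2$, with Haar measure. Its eigenfunctions $\chi_\zeta(x)=\zeta^x$, where $\zeta$ is a root of unity whose order is a power of $2$, form an orthonormal basis. Their finite sums are the locally constant functions. We take $\lambda=1$. The word \emph{generic} refers to a set containing a dense $G_\delta$. A generic observable has nonzero mean, so that $1\in\Lambda(f)$.

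\subsection{The rate of convergence and the number of modes}

\begin{proposition}[\textbf{Optimality of the rate and of the number of modes}]\label{prop:sharp}
Let $\delta_n>0$ tend to zero. Each of the following holds for infinitely many $n$.
\newline (a) For generic $f\in\h$: $\dist(1,\spec A_n)>\delta_n/n$.
\newline (b) For generic $f\in\h$: every unit eigenfunction $\psi$ of $A_n$ has $|\ip\psi{\chi_1}|^2<\frac12$.
\newline (c) For generic $(f_1,f_2)\in\h^2$: $\dist(1,\spec A_n)>\delta_n$.
\end{proposition}

\begin{proof}
For fixed $n$, each property together with $\dim\K_n=dn$ is an open condition. By Baire's theorem it suffices to achieve it, for arbitrarily large $n$, by a small perturbation of given locally constant observables. Let these be combinations of the eigenfunctions with eigenvalues $\zeta_0=1,\zeta_1,\dots,\zeta_q$. In (a) and (b) we may assume that the given observable $f^\circ$ has spectral measure $\sum a_j\delta_{\zeta_j}$ with all $a_j>0$. Fix a small $\eta>0$.

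(a) Let $\varrho=1-1/n$, and let $\nu$ be the Poisson probability measure $(1-\varrho^2)|z-\varrho|^{-2}d\theta/2\pi$. Its orthonormal polynomials are $1$ and $z^j(z-\varrho)/\sqrt{1-\varrho^2}$, $j\ge0$. So the reproducing kernel of $\Pp_n$ in $L^2(\nu)$ is
\[
K(z,w)=1+\frac{(z-\varrho)(\bar w-\varrho)}{1-\varrho^2}\sum_{j=0}^{n-2}(z\bar w)^j .
\]
The $n$th monic orthogonal polynomial of $\eta\nu+\sum a_j\delta_{\zeta_j}$ is
\[
\Phi(z)=z^{n-1}(z-\varrho)-\sum_jc_jK(z,\zeta_j),\qquad c_j=a_j\Phi(\zeta_j)/\eta .
\]
As $n\to\infty$, we have $K(1,1)\to3/2$, and $K(z,\zeta_j)=O(1)$ for $|z-1|\le1/n$ and all $j$. For $i,j\ge1$, $K(\zeta_i,\zeta_j)$ is of exact order $n^2$ if $i=j$ and is $O(n)$ otherwise. Evaluating $\Phi$ at the $\zeta_i$, we find $c_j=O(n^{-2})$ for $j\ge1$ and $nc_0\to(\eta/a_0+3/2)^{-1}$. Thus $n\Phi$ is uniformly bounded on $|z-1|\le1/n$, while $n\Phi(1)$ has a positive limit. By Cauchy's estimate, $\Phi$ has no zero in $|z-1|\le c/n$, for some $c>0$ and all large $n$. Take $n$ with $\delta_n<c$. This zero-free disc persists if we replace $\nu$ by a weakly close probability measure on finitely many eigenvalues other than the $\zeta_j$. The result is the spectral measure of some $f$ with $\|f-f^\circ\|^2=\eta$.

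(b) We use the splitting of a zero by a symmetric measure, which is familiar on the real line \cite{DenS}. Take $f=f^\circ+\eta(\chi_\zeta+\chi_{\bar\zeta})$, where $\zeta=e^{i\theta}$ and $\theta\to0$, and take $n=q+2$. Write $f=\sum\hat f_j\chi_{z_j}$, a sum of $n+1$ terms, and $P=\prod(z-z_j)$. In the orthonormal coordinates $\chi_{z_j}$, the space $\K_n$ is the hyperplane with normal vector $\xi_j=1/\overline{\hat f_jP'(z_j)}$. So each root $z$ of
\begin{equation}\label{eq:sec}
\sum_j\frac{|\xi_j|^2}{z_j-z}=0
\end{equation}
is an eigenvalue of $A_n$, with eigenvector $(\xi_j/(z_j-z))_j$. Up to a common positive constant, $|\xi_j|^2$ is asymptotic to $\theta^{-4}/a_0$ at $1$ and to $\theta^{-4}/(4\eta^2)$ at $\zeta$ and $\bar\zeta$. At $\zeta_1,\dots,\zeta_q$ it has positive limits.

By Rouch\'e's theorem, \eqref{eq:sec} has a root within $O(\theta^4)$ of each of $\zeta_1,\dots,\zeta_q$. The corresponding unit eigenfunctions have $\ip\psi{\chi_1}=O(\theta^2)$. After the substitution $z=1+i\theta s$, equation \eqref{eq:sec} tends to
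\[
\frac1{a_0s}+\frac s{2\eta^2(s^2-1)}=0,\qquad\text{that is,}\qquad s^2=\frac{2\eta^2}{a_0+2\eta^2}.
\]
This gives the remaining two eigenvalues. For both,
\[
|\ip\psi{\chi_1}|^{-2}\longrightarrow1+\frac{a_0s^2}{4\eta^2}\Bigl(\frac1{(1-s)^2}+\frac1{(1+s)^2}\Bigr)=2+\frac{4\eta^2}{a_0}>2 .
\]

(c) Take $\eta<1/2$ smaller than all $|\zeta_j-1|$, $j\ge1$. Put $\varrho=1-\eta$, $s=n-q$ and $N=2n-q$. The measure $\nu=|z-\varrho|^{-2s}d\theta/2\pi$ has the orthonormal system
\[
\sqrt{1-\varrho^2}\,(z-\varrho)^{s-1-j}(1-\varrho z)^j\quad(0\le j<s),\qquad z^j(z-\varrho)^s\quad(j\ge0).
\]
So its $N$th orthogonal polynomial vanishes only at $0$ and $\varrho$. If $K_j$ is the squared norm of evaluation at $1$ on $\Pp_j\subset L^2(\nu)$, then for large $n$
\[
\frac{K_{N+1}}{K_s}-1=\frac{(n+1)(1-\varrho)}{s(1+\varrho)}<\eta .
\]
The Toeplitz form $\|p\|_\nu^2-|p(1)|^2/K_{N+1}$ is nonnegative on $\Pp_{N+1}$. By the Carath\'eodory--Toeplitz theorem it equals $\|p\|^2_{\nu'}$ for a positive measure $\nu'$ on the circle. The polynomial $p\in\Pp_s$ of least $\nu$-norm with $p(1)=1$ has $K_{N+1}\|p\|_{\nu'}^2<\eta$. Approximate $\nu'$ by a measure on finitely many eigenvalues other than the $\zeta_j$, and add the atom $\delta_1/K_{N+1}$. We obtain the spectral measure of a locally constant $g$, orthogonal to $\mathcal V=\spn\{\chi_{\zeta_j}:j\ge1\}$, with two properties: $\dist(\chi_1,\K_s(g))<\sqrt\eta$, and the compression of $U$ to the $N$-dimensional space $\K_N(g)$ has no eigenvalue in $|z-1|\le\eta/2$.

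Let $P=\prod_{j\ge1}(z-\zeta_j)$ and $h=g_0+t\sum_{j\ge1}\chi_{\zeta_j}$, where $P(U)g_0=g$. For $q\le k\le2n$, division by $P$ gives $\K_k(h)=\K_q(h)+\K_{k-q}(g)$, and this space tends to $\mathcal V\oplus\K_{k-q}(g)$ as $t\to\infty$. Fix a large $t$. Then $\chi_{\zeta_0},\dots,\chi_{\zeta_q}$ are all within $\sqrt\eta$ of $\K_n(h)$, and the compression of $U$ to the $2n$-dimensional space $\K_{2n}(h)$ has no eigenvalue in $|z-1|\le\eta/2$. The two given observables are therefore within $O(\sqrt\eta)$ of $f_i=p_i(U)h$ for some $p_1,p_2\in\Pp_n$. Perturb $p_1,p_2$ slightly to be coprime of degree exactly $n$. Then $p_1\Pp_n+p_2\Pp_n=\Pp_{2n}$, so $\K_n(f_1,f_2)=\K_{2n}(h)$. It remains to take $n$ with $\delta_n<\eta/2$.
\end{proof}

The proof uses only an eigenbasis with a dense set of simple eigenvalues, so it applies equally to every irrational rotation. By (b), convergence of a single dynamic mode along the whole sequence is false in general. By (c), a second observable can destroy the rate that the first one guarantees.

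\subsection{The number of delays}

Our last example places a very small disturbance at the end of the data. For a constant signal, a suitable disturbance moves the dynamic eigenvalues close to a circle around $1$. The function $\Theta$ below adapts this construction to an arbitrary periodic signal.

\begin{proposition}[\textbf{Failure for logarithmically many delays}]\label{prop:fail}
Let $\kappa>0$. For generic $f\in C(\mathbb Z_2)$ and almost every $x_0$, there is a sequence $(m,n)$ with $n\to\infty$ and $n/\log m\to\kappa$ along which Algorithm~\ref{alg:c} has no dynamic eigenvalue in the disc $|z-1|\le\delta:=e^{-1/\kappa}/6$.
\end{proposition}

\begin{proof}
Let $q$ be a power of $2$ and $f^\circ=\sum_{\zeta^q=1}a_\zeta\chi_\zeta$ with all $a_\zeta\ne0$. Such functions are dense in $C(\mathbb Z_2)$. Let $N\to\infty$ through powers of $2$ and put $n=\lfloor\kappa\log N\rfloor$. We shall construct locally constant functions $f\to f^\circ$ with the following property: for $x_0$ in a set of measure $1-o(1)$, there is $m\in[N/n,N]$ such that $X$ has full column rank and $\tilde\Phi$ has no root in the disc. For each $N$ this involves finitely many data matrices, so it persists in a neighborhood of $f$. Baire's theorem and the Borel--Cantelli lemma then give the proposition. Implied constants below depend only on $f^\circ$ and $\kappa$.

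\emph{The data.} Put $P=z^q-1$, and let $\zeta$ range over its roots. Choose a polynomial $F$, of degree $k$ say, with simple zeros, all in $|z|>2$, such that $\overline{F(\zeta)}=qa_\zeta F(\zeta)^2$. To find one, solve these equations for nonzero values $F(\zeta)$ and interpolate them by the exponential of a polynomial. Truncate its Taylor series at high order and restore the values by Lagrange interpolation. Adding a small generic multiple of $P$ makes the zeros simple. Define
\[
\Theta(z)=\frac{\overline{F(1/\bar z)}}{F(z)},\qquad\Omega(z)=P(z)^2(z-1)^{n-2q},\qquad c=5^{-n},
\]
so that $\Theta(\zeta)=qa_\zeta F(\zeta)$. For a rational function $g$ write $[g]_t=\frac1{2\pi i}\oint_{|z|=2}z^{t-1}g(z)\,dz$, and put
\[
y_t=\sum_\zeta a_\zeta\zeta^t+c\,[\Theta/\Omega]_t,\qquad t\in\mathbb Z .
\]
Since $|\Omega|\ge1$ on $|z|=2$, the second term is $O((4/5)^n)$ for $t\le2n$. Set $f(x)=y_t$, where $t\equiv x\pmod N$ and $2n-q-N<t\le2n-q$. Then $f\to f^\circ$ uniformly. For $x_0$ in a set of measure $1-o(1)$ we have $x_0\equiv-\tau\pmod N$ with $N/n\le\tau<N-2n$. Take $m=\tau+n-q+1$, so that
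\[
X=(y_{t+j}),\qquad-\tau\le t\le n-q,\quad0\le j<n .
\]
Moving the contour to infinity shows that
\begin{equation}\label{eq:exp}
y_t=\sum_{P(\omega)F(\omega)=0}a_\omega\omega^t\qquad(t<n+k),
\end{equation}
where the coefficients at the zeros of $F$ are residues satisfying $e^{-O(n)}\le|a_\omega|\le O(1)$.

\emph{An approximate solution.} For a polynomial $p$ write $(p\cdot y)_t=\sum_jp_jy_{t+j}$, so that $p\cdot[g]=[pg]$. For $Q\in\Pp_q$, consider the monic polynomial
\[
\Phi=\Omega+(\Omega/P-cF)\,Q
\]
of degree $n$. Its residual $r=\Phi\cdot y$ is
\[
r_t=-\frac cq\sum_\zeta\Theta(\zeta)Q(\zeta)\zeta^t+c\,[\Theta(1+Q/P)]_t-c^2[\Theta FQ/\Omega]_t .
\]
For $t\le n-q$ the last term vanishes, as we see by moving the contour to infinity. The residues of the middle term at the points $\zeta$ cancel the first term, and only the residue at $0$ remains. So, on the rows of $X$, $r_t/c$ is the Taylor coefficient of $z^{k-t}$ in
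\[
R=z^k\Theta\,(1+Q/P),
\]
and $r_t=0$ for $t>k$. Let $J=\tau+k+1\in[N/n,N]$, and let $R_J$ be the sum of the first $J$ terms of the Taylor series of $R$. By \eqref{eq:exp},
\[
(X^*r)_j=c\sum_\omega\bar a_\omega\,\bar\omega^{\,j+k}R_J(1/\bar\omega).
\]
The function $R$ is holomorphic on $|z|\le2$ apart from the polar parts $\zeta^{k+1}\Theta(\zeta)Q(\zeta)/(q(z-\zeta))$. Hence
\[
R_J(\zeta)=\zeta^k\Theta(\zeta)\bigl(1-JQ(\zeta)/q\bigr)+\ell_\zeta(Q)+O(2^{-J}),
\]
where the $\ell_\zeta$ are linear forms of norm $O(1)$ and the last term does not depend on $Q$. So we can choose $Q=(q/J)(1+O(1/J))$, coefficientwise, such that $R_J(\zeta)=0$ for all $\zeta$. If $F(\omega)=0$, then $R(1/\bar\omega)=0$ and $|1/\bar\omega|<1/2$, so $R_J(1/\bar\omega)=O(2^{-J})$. Thus $\|X^*r\|\le e^{O(n)}2^{-J}$.

\emph{The exact solution.} Consider the square submatrix of $X$ with rows $1-q\le t\le n-q$. Change the basis of $\Pp_n$ to $1,\dots,z^{q+k-1}$ followed by $z^jPF$, $0\le j<n-q-k$; this preserves the determinant. The sequence $(z^jPF)\cdot y=c\,[z^jPF\Theta/\Omega]$ vanishes for $t<n-q-j$ and equals $c\,\overline{F(0)}$ at $t=n-q-j$. So the matrix becomes block triangular. One diagonal block has determinant of modulus $|cF(0)|^{n-q-k}$. The other is a Hankel matrix of the exponential sum \eqref{eq:exp}, and its determinant is a nonzero constant times $\prod_\omega a_\omega$. The entries of $X$ are bounded, so its smallest singular value is at least $e^{-O(n^2)}$.

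It follows that the coefficient vector $-(X^*X)^{-1}X^*r$ of $\tilde\Phi-\Phi$ has norm at most $e^{O(n^2)}2^{-J}$, where $J\ge e^{n/\kappa}/n$. On $|z-1|\le\delta$ we therefore have
\[
\tilde\Phi=-cFQ+O(\delta^n).
\]
There $|cFQ|$ is at least a positive constant times $5^{-n}/N$, and so times $5^{-n}e^{-n/\kappa}$, whereas $\delta^n=6^{-n}e^{-n/\kappa}$. Hence $\tilde\Phi$ has no root in the disc when $N$ is large.
\end{proof}

Since $\kappa$ is arbitrary, the condition $n=o(\log m)$ in Proposition~\ref{prop:log} cannot be relaxed to $n\le\kappa\log m$ for any $\kappa>0$. This is so even for continuous observables of a uniquely ergodic system.

\section{Summary and future work}\label{sec:sum}

Hankel-DMD finds every Koopman eigenvalue present in the observables of an ergodic system, and no invariant subspace is needed. For one observable the error is $o(1/n)$, two modes carry the eigenfunction, and Corollary~\ref{cor:id} removes the spurious eigenvalues. On a trajectory of length $m$, the untruncated algorithm can safely use $o(\log m)$ delays, and in general no more. A threshold on the singular values lifts this restriction.

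Some questions remain. Proposition~\ref{prop:log} concerns only eigenvalues and a single observable, and we have not optimized its exponent $\gamma$. Proposition~\ref{prop:svd} does not bound the number of modes needed for one eigenfunction. It would also be useful to have conditions on the spectral measure under which $|\beta_n|/L_n\to\infty$, since a single mode then converges along the whole sequence.

\end{document}
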